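\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\W}{\mathbf W}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}

\title{Finding and losing geodesics by reinforcement learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the ant process of Kious, Mailler and Schapira, random walkers travel one after the other from a nest to a source of food in a finite graph, and each of them reinforces a path in its trace. These authors conjectured that, for two reinforcement rules called loop-erased and uniform-geodesic, the ants find the shortest paths on every graph. They proved this for the loop-erased rule on series-parallel graphs.

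We extend their theorem to a larger class, which contains every graph in which the food is at distance at most two from the nest. We then show that the conjecture is false for both rules. For the loop-erased rule it fails as soon as the distance is three: there are graphs with a unique geodesic, of length three, which the ants almost surely abandon for arbitrarily long paths. We also show that, once edges lying on no path from the nest to the food are removed, series-parallel graphs are the only ones on all of whose subdivisions the loop-erased conjecture holds. The proofs express the logarithms of the weights in terms of a random spanning forest with two trees.
\end{abstract}

\section{Introduction and main results}

\subsection{Context and motivation}
This paper is about a reinforcement-learning algorithm proposed by Kious, Mailler and Schapira~\cite{KMS} to explain how a colony of ants finds shortest paths. Two vertices of a finite graph are marked as the nest $N$ and the food $F$. Each ant in turn performs a weighted random walk from $N$ until it hits $F$, and then adds one unit of weight to every edge of a path by which it returns. There are two rules for the choice of this path:
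\begin{itemize}
\item under the {\it loop-erased} rule, the ant leaves each vertex by the edge through which it first entered it;
\item under the {\it uniform-geodesic} rule, it takes a shortest path among the edges that it has crossed.
\end{itemize}
It is conjectured in~\cite{KMS} that under both rules, and on every graph, the weights concentrate on the geodesics from $N$ to $F$. The conjecture is proved there for the first rule on series-parallel graphs, and for the second on the five-edge losange. Recently, Armfield and Mailler~\cite{AM} showed that loop-erasing ants find the shortest paths when $N$ and $F$ are at distance two, and left the convergence of the weights open.

Our main contribution is to show that the loop-erased conjecture, convergence included, holds on all graphs in which $N$ and $F$ are at distance $L$ if and only if $L\le2$, and that the uniform-geodesic conjecture is false too. In our counterexamples the geodesic is unique and it is lost with probability one.

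The positive and negative results have the same origin. Under the loop-erased rule, the growth rate of the logarithm of the weight of an edge is the distance between its endpoints in a certain pseudo-metric, in which the distance from $N$ to $F$ is the effective resistance. The geodesics keep a positive share of the ants if this resistance stays above roughly $L/n$ after $n$ ants. Outside the series-parallel class, however, ants can cross the same edge in opposite directions, and this can push the resistance well below $L/n$.

\subsection{Definition of the model and main results}
Throughout, $G=(V,E)$ is a finite connected graph, possibly with multiple edges but without loops, with two distinct marked vertices $N$ and $F$. The other vertices, and the edges between them, are called {\it inner}. A {\it route} is a self-avoiding path from $N$ to $F$, and a {\it geodesic} is a route of minimal length $L=L(G)$.

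The weights $\W(n)=(W_e(n))_{e\in E}$ start from $W_e(0)=1$. Given the history $\cF_n$ of the first $n$ ants, the next ant walks from $N$ until it hits $F$, choosing at each step an incident edge $e$ with probability proportional to $W_e(n)$. Its {\it trace} is the set of edges it crosses. A route $\gamma_{n+1}$ is then selected as follows.
\begin{itemize}
\item In the {\it loop-erased ant process}, start from $F$ and repeatedly cross the edge by which the walk first entered the current vertex, until $N$ is reached. This is the loop-erasure of the reversed trajectory.
\item In the {\it uniform-geodesic ant process}, choose uniformly among the shortest routes contained in the trace.
\end{itemize}
Finally, $W_e(n+1)=W_e(n)+\mathbf 1_{e\in\gamma_{n+1}}$.

\begin{conjecture}[\cite{KMS}]\label{conj}
On every graph, $\W(n)/n$ converges almost surely to a random vector $\chi$, and:
\begin{itemize}
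\item[\rm(1)] in the loop-erased process, the support of $\chi$ is the union of the geodesics;
\item[\rm(2)] in the uniform-geodesic process, the support of $\chi$ is contained in this union.
\end{itemize}
In particular, $\chi$ is the indicator of the geodesic when there is only one.
\end{conjecture}

Two graphs are merged {\it in series} by identifying the food of the first with the nest of the second, and {\it in parallel} by identifying the two nests and the two sources of food. Series-parallel graphs are those built from single edges by these operations. For $f:V\to\mathbb R$ and $e=\{x,y\}$ we write $\nabla_ef=|f(x)-f(y)|$.

\begin{definition}\label{def:K}
A {\it calibration} of $G$ is a function $f:V\to\mathbb R$ such that $f(N)=0$, $f(F)=L$ and
\[Q_f(\gamma):=\sum_{e\in\gamma}(\nabla_ef)^2\le L\quad\text{for every route }\gamma.\]
It is {\it strict} if $Q_f(\gamma)<L$ whenever $\gamma$ is not a geodesic. We let $\cK$ be the smallest class of graphs that is closed under merging in series and in parallel, and contains all graphs with $L\le2$ and all graphs with a strict calibration.
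\end{definition}

The class $\cK$ contains the series-parallel graphs, so our first result extends the main theorem of~\cite{KMS}.

\begin{theorem}\label{th:pos}
For the loop-erased ant process on any $G\in\cK$, almost surely, $\W(n)/n$ converges to a vector whose support is the union of the geodesics. Moreover, the proportion of geodesics among $\gamma_1,\dots,\gamma_n$ tends to one.
\end{theorem}

The {\it losange} has two inner vertices $x,y$ and five edges $Nx$, $xF$, $xy$, $Ny$, $yF$, numbered from $1$ to $5$ in this order. The loop-erased process on it was left open in~\cite{KMS}, where it is suggested that $W_3(n)/n$ might not decay polynomially. Theorem~\ref{th:pos} applies to this graph, and we can also give the exact speed.

\begin{proposition}\label{prop:losange}
For the loop-erased ant process on the losange, almost surely, $\chi_1=\lim W_1(n)/n\in(0,1)$ and
\[W_3(n)\sim2\chi_1(1-\chi_1)\,\frac n{\log n}.\]
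\end{proposition}

Our second main result shows that $2$ cannot be replaced by $3$ in Definition~\ref{def:K}. For integers $3\le L\le K$ and $m\ge1$, we define the {\it layered graph} $G_{L,K,m}$ as follows. Take disjoint sets $V_1,\dots,V_K$ of $m$ vertices each. Join $N$ to all of $V_1$, each vertex of $V_i$ to all of $V_{i+1}$ for $i<K$, and all of $V_K$ to $F$. Then add in parallel a path $\gamma^*$ of length $L$. This path is the unique geodesic, and every other route has length greater than $K$.

\begin{theorem}\label{th:layers}
Let $3\le L\le K$, $\varepsilon\in(0,1)$ and $m\ge324(K/\varepsilon)^4$. For the loop-erased ant process on $G_{L,K,m}$, almost surely,
\[W_e(n)=\cO\big(n^{(2+\varepsilon)/L}\big)\quad\text{for all }e\in\gamma^*.\]
In particular, the proportion of ants that reinforce a route of length at most $K$ tends to zero.
\end{theorem}

Our third main result disproves the other half of the conjecture.

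\begin{theorem}\label{th:geo}
There exist a graph with a unique geodesic $\gamma^*$ and a constant $\theta<1$ such that, for the uniform-geodesic ant process, almost surely $W_e(n)=\cO(n^\theta)$ for all $e\in\gamma^*$. For the loop-erased ant process, the same conclusion holds on a subdivision of $K_{3,3}$.
\end{theorem}

Here a {\it subdivision} of a graph is obtained by replacing its edges by paths. Subdivisions of series-parallel graphs are series-parallel, and the theorem of~\cite{KMS} has the following converse.

\begin{proposition}\label{prop:converse}
Assume that every edge of $G$ lies on a route and that $G$ is not series-parallel. Then $G$ has a subdivision on which, for the loop-erased ant process, the probability that $\W(n)/n$ converges to a vector whose support is the union of the geodesics is zero.
\end{proposition}

The proof shows that part (1) of the conjecture already fails on a graph with seven edges: a hexagon with $N$ and $F$ at opposite corners, and a chord between the two neighbours of $N$.

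\subsection{Discussion}
{\bf Discussion on earlier results:}
Armfield and Mailler~\cite{AM} erase loops forwards in time. This gives the same process of weights in law (see Section~\ref{sec:facts}). For simple graphs, Lemma~\ref{lem:two} below is essentially their theorem, and they also use the link between loop-erased walks and spanning trees. We include a short proof that allows multiple edges. For $L=2$, Theorem~\ref{th:pos} adds the convergence of the weights, to a limit that charges every geodesic.

Two other variants were already known to reinforce edges that lie on no shortest path: the one in which the whole trace is reinforced~\cite{KMS2}, and the two-nest process of Mailler and Varin~\cite{MV}. Neither falls under Conjecture~\ref{conj}, to which we know of no earlier counterexample.

\medskip
{\bf Discussion on the Physarum dynamics:}
If each edge is reinforced by the absolute value of the electric current through it, one obtains a deterministic model of slime moulds, which finds the shortest path on every graph~\cite{BMV}. We borrow from the analysis of that model the idea of summing the logarithms of the weights along a path. The current through an edge is the {\it difference} between the probabilities that the loop-erased route crosses it in one direction and in the other. The ants reinforce the edge by the {\it sum} of these probabilities, and our counterexamples exploit this gap.

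\medskip
{\bf Open problems:}
We do not know whether $\W(n)/n$ converges on every graph, and we do not claim that $\cK$ contains all graphs on which part (1) of the conjecture holds. Our results also leave open the uniform-geodesic process on series-parallel graphs. The graphs of Theorem~\ref{th:geo} are very large, and we have not tried to optimise them.

\bigskip
{\bf Plan of the paper:}
Section~\ref{sec:forest} relates the weights to random forests. Theorem~\ref{th:pos} and Proposition~\ref{prop:losange} are proved in Section~\ref{sec:pos}, Theorem~\ref{th:layers} in Section~\ref{sec:layers}, Theorem~\ref{th:geo} in Section~\ref{sec:geo}, and Proposition~\ref{prop:converse} in Section~\ref{sec:converse}. Each of these four sections depends only on Section~\ref{sec:forest}.

\section{The weights in terms of random forests}\label{sec:forest}

\subsection{Preliminaries on electrical networks}\label{sec:facts}
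We first recall some classical facts, for which we refer to~\cite[Chapters~2 and~4]{LP}. Fix positive weights $w=(w_e)_{e\in E}$ and set $w_x=\sum_{e\ni x}w_e$ for $x\in V$. Let $R=R(w)$ be the effective resistance between $N$ and $F$, and let $v(x)$ be the probability that the walk started from $x$ hits $F$ before $N$. Then
\begin{equation}\label{eq:energy}
\frac1R=\sum_{e=\{N,x\}}w_ev(x)=\sum_{e=\{x,F\}}w_e(1-v(x))=\sum_{e\in E}w_e(\nabla_ev)^2.
\end{equation}
By Dirichlet's principle, $v$ minimises the last sum among functions equal to $0$ at $N$ and to $1$ at $F$. The walk from $N$ reaches $F$ before returning to $N$ with probability $1/(w_NR)$; in particular $R\ge1/w_N$. By the Cauchy--Schwarz inequality, the edges at $N$ contribute at least $1/(R^2w_N)$ to the last sum in~\eqref{eq:energy}, and similarly for $F$. Hence, if $L\ge2$,
\begin{equation}\label{eq:inner}
0\le R\sum_{e\text{ inner}}w_e(\nabla_ev)^2\le1-\frac1R\Big(\frac1{w_N}+\frac1{w_F}\Big).
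\end{equation}

The weight of a subgraph is the product of the weights of its edges. A {\it separating forest} is a spanning forest with two trees, one containing $N$ and the other $F$. If $Z_1$ and $Z_2$ are the total weights of the spanning trees and of the separating forests, Kirchhoff's formula states that $R=Z_2/Z_1$.

Let $q(\gamma)$ be the probability that a spanning tree, sampled proportionally to its weight, contains the route $\gamma$. By the Aldous--Broder theorem~\cite{Aldous,Broder}, the first-entrance edges of the (unstopped) walk from $N$ form such a tree. Thus the loop-erased ant selects $\gamma$ with probability $q(\gamma)$. By Wilson's theorem~\cite{Wilson}, the forward loop-erasure of the walk from $N$ to $F$ also has law $q$.

Under $\bP$, let $\omega$ be a separating forest sampled proportionally to its weight. Wilson's algorithm generates $\omega$ as follows: start from $\{N,F\}$, go through the vertices in any order, and from each one add the loop-erasure of an independent walk, stopped on hitting what has already been built. Set $\sigma_x=1$ if $x$ is in the tree of $F$, and $\sigma_x=0$ otherwise. Starting the algorithm from $x$ shows that $\bE\sigma_x=v(x)$. We define a pseudo-metric on $V$ by
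\[d(x,y)=d_w(x,y):=R\cdot\bP(\sigma_x\ne\sigma_y),\]
and write $d(e)=d(x,y)$ for $e=\{x,y\}$.

\begin{lemma}\label{lem:metric}
A route with law $q$ crosses $e=\{x,y\}$ from $x$ to $y$ with probability $w_eR\,\bP(\sigma_x=0,\sigma_y=1)$, and so contains $e$ with probability $w_ed(e)$. Moreover, $\sum_{e\in\gamma}d(e)\ge R$ for every route $\gamma$.
\end{lemma}
\begin{proof}
Deleting $e$ is a bijection from the spanning trees whose route crosses $e$ from $x$ to $y$ onto the separating forests with $\sigma_x=0$ and $\sigma_y=1$. It divides weights by $w_e$, so the first claim follows from $R=Z_2/Z_1$. The second is the triangle inequality, since $d(N,F)=R$.
\end{proof}

\subsection{The logarithms of the weights}
We write $a_n\simeq b_n$ if $a_n-b_n$ converges almost surely to a finite limit. Constants in the $\cO$ notation may be random. The next lemma is a standard discrete-time substitute for Rubin's construction~\cite{Davis}; similar martingales are used in~\cite{Tarres}.

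\begin{lemma}\label{lem:log}
Let $(X_n)$ be an adapted process with $X_0\ge1$ and increments in $\{0,1,2\}$. Then
\[\log X_n\simeq\sum_{k<n}\frac{\mathbb E[X_{k+1}-X_k\mid\cF_k]}{X_k}.\]
\end{lemma}
\begin{proof}
Let $\xi_k=(X_{k+1}-X_k)/X_k$. Deterministically, $\sum_k\xi_k^2\le4\sum_{j\ge1}j^{-2}$. Therefore $\sum_k(\log(1+\xi_k)-\xi_k)$ converges, and the martingale $\sum_{k<n}(\xi_k-\mathbb E[\xi_k\mid\cF_k])$ is bounded in $L^2$.
\end{proof}

Let $R_n$ and $d_n$ be the resistance and the pseudo-metric for the weights $\W(n)$, and set
\[T_n=\sum_{k<n}R_k.\]
By Lemmas~\ref{lem:metric} and~\ref{lem:log}, the loop-erased ant process satisfies
\begin{equation}\label{eq:main}
\log W_e(n)\simeq\sum_{k<n}d_k(e)\quad\text{for all }e\in E.
\end{equation}

\begin{lemma}\label{lem:path}
Suppose that $G$ consists of a path $\gamma^*$ of length $L$ in parallel with another graph. In both ant processes, $L\log W_e(n)\simeq T_n$ for all $e\in\gamma^*$.
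\end{lemma}
\begin{proof}
Under both rules, $\gamma^*$ is reinforced if and only if the last step of the walk is along $\gamma^*$. So~\eqref{eq:main} holds for the edges of $\gamma^*$ in both processes, and these edges all have the same weight. In a separating forest, $\sigma$ changes exactly once along $\gamma^*$. Hence $\sum_{e\in\gamma^*}d_k(e)=R_k$.
\end{proof}

\section{The loop-erased ant process on calibrated graphs}\label{sec:pos}
This section concerns the loop-erased process only. We say that $G$ is {\it good} if it has a calibration and, almost surely, only $o(n)$ of the routes $\gamma_1,\dots,\gamma_n$ are not geodesics. We show that the weights converge on good graphs, and then that all graphs in $\cK$ are good.

\subsection{Convergence of the normalised weights}
\begin{proposition}\label{prop:cal}
If $G$ has a calibration $f$, then almost surely:
\begin{itemize}
\item[\rm(a)] $\sum_{n\ge1}|R_n-L/n|<\infty$;
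\item[\rm(b)] for every geodesic $\gamma$, the product $\prod_{e\in\gamma}(W_e(n)/n)$ converges to a positive limit;
\item[\rm(c)] $S_n:=\#\{k\le n:Q_f(\gamma_k)<L\}=o(n)$.
\end{itemize}
In particular, a graph with a strict calibration is good.
\end{proposition}
\begin{proof}
Let $c=\sum_e(\nabla_ef)^2$, and choose $\delta>0$ such that $Q_f(\gamma)<L$ implies $Q_f(\gamma)\le L-\delta$. By Dirichlet's principle,
\[\frac{L^2}{R_n}\le\sum_eW_e(n)(\nabla_ef)^2=c+\sum_{k\le n}Q_f(\gamma_k)\le c+Ln-\delta S_n.\]
It follows that
\[r_n:=R_n-\frac{L^2}{c+Ln}\ge\frac{L^2\delta S_n}{(c+Ln)^2}\ge0.\]
For a geodesic $\gamma$, Equation~\eqref{eq:main} gives
\[\sum_{e\in\gamma}\log\frac{W_e(n)}n\simeq\sum_{k<n}r_k+\sum_{k<n}\Big(\sum_{e\in\gamma}d_k(e)-R_k\Big).\]
The left-hand side is bounded above, because $W_e(n)\le n+1$. Both series on the right have non-negative terms, the second by Lemma~\ref{lem:metric}. So both converge, which proves (a) and (b). We also get $\sum_kS_k/k^2<\infty$. As $S_n$ is non-decreasing, $S_n/n\le\sum_{k\ge n}S_k/k^2\to0$.
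\end{proof}

\begin{proposition}\label{prop:good}
The conclusion of Theorem~\ref{th:pos} holds on every good graph.
\end{proposition}
\begin{proof}
We use the uniqueness argument familiar from matrix scaling. Let $E^*$ be the union of the geodesics, and let $w$ and $w'$ be two limit points of the bounded sequence $\W(n)/n$. Since $G$ is good, both are convex combinations of indicators of geodesics. By Proposition~\ref{prop:cal}(b), both are positive on $E^*$, and $\sum_{e\in\gamma}\log(w_e/w'_e)=0$ for every geodesic $\gamma$. Taking a linear combination of these identities, we get
\[\sum_{e\in E^*}(w_e-w'_e)\log(w_e/w_e')=0.\]
Each term is positive unless $w_e=w'_e$, so $w=w'$.
\end{proof}

\subsection{The case of distance at most two}
\begin{lemma}\label{lem:two}
Every graph with $L\le2$ is good.
\end{lemma}
\begin{proof}
Set $f=L/2$ on all inner vertices. This defines a calibration, which is strict if $L=1$. Assume now that $L=2$. Every route that is not a geodesic contains an inner edge, so it suffices to show that $X_n:=W_e(n)/n\to0$ for each inner edge $e=\{x,y\}$.

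Fix the weights, let $t=w_e/\max(w_x,w_y)$, and run Wilson's algorithm from $x$ and then from $y$. For $\{\sigma_x=0,\sigma_y=1\}$ to occur, the first walk must end at $N$, and the second must hit $F$ before $N$ and must not start by crossing $e$. Thus
\[\bP(\sigma_x=0,\sigma_y=1)\le(1-v(x))(v(y)-t\,v(x)).\]
Exchanging $x$ and $y$ and adding the two bounds gives
\begin{equation}\label{eq:half}
\bP(\sigma_x\ne\sigma_y)\le(\nabla_ev)^2+(1-t)\big[v(x)(1-v(x))+v(y)(1-v(y))\big]\le(\nabla_ev)^2+\frac{1-t}2.
\end{equation}
Now take $w=\W(n)$ with $n\ge1$, so that $t\ge X_n/(2+|E|)$. Let $\varepsilon_n$ be the right-hand side of~\eqref{eq:inner}. Since $w_N$ and $w_F$ equal $n+\cO(1)$ and $R_n\ge1/w_N$, we have $\varepsilon_n=\cO(|nR_n-2|+1/n)$. By Lemma~\ref{lem:metric}, \eqref{eq:inner}, \eqref{eq:half} and the bound $X_n\le2$,
\[\mathbb P(e\in\gamma_{n+1}\mid\cF_n)\le\varepsilon_n+\frac{nR_n}2X_n(1-t)\le\varepsilon_n+|nR_n-2|+X_n-\frac{X_n^2}{2+|E|}.\]
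Therefore $\mathbb E[X_{n+1}\mid\cF_n]\le X_n+A_n-B_n$, where
\[A_n=\frac{\varepsilon_n+|nR_n-2|}{n+1},\qquad B_n=\frac{X_n^2}{(2+|E|)(n+1)}.\]
The Robbins--Siegmund theorem~\cite{RS} states that, for non-negative adapted sequences satisfying such an inequality, $X_n$ converges and $\sum B_n<\infty$ almost surely on $\{\sum A_n<\infty\}$. This event has probability one by Proposition~\ref{prop:cal}(a), and $\sum B_n<\infty$ forces the limit of $X_n$ to be zero.
\end{proof}

\subsection{Proof of Theorem~\ref{th:pos}}
By the results above, it remains to show that a graph $G$ obtained by merging two good graphs $G_1$ and $G_2$ is good. Let $L_i=L(G_i)$ and let $f_i$ be a calibration of $G_i$. We use a restriction property of the process, a version of which appears in~\cite{MV}.

\medskip
{\bf Case 1: merging in series.} The function equal to $f_1$ on $G_1$ and to $L_1+f_2$ on $G_2$ is a calibration. The random spanning tree of $G$ is the union of independent random spanning trees of $G_1$ and $G_2$. So the restriction of the process to $G_i$ is the loop-erased ant process on $G_i$. A route is a geodesic when both of its parts are, and thus $G$ is good.

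\medskip
{\bf Case 2: merging in parallel.} Say $L_1\le L_2$. The function $f$ equal to $f_1$ on $G_1$ and to $(L_1/L_2)f_2$ on $G_2$ is a calibration, and $Q_f\le L_1^2/L_2$ on the routes of $G_2$.

The spanning trees of $G$ whose route lies in $G_i$ are the unions of a spanning tree of $G_i$ and a separating forest of the other graph. Hence, given $\cF_n$ and the event $\{\gamma_{n+1}\subset G_i\}$, the law of $\gamma_{n+1}$ is the law $q$ of the weighted graph $G_i$. The successive reinforced routes that lie in $G_i$ therefore form a loop-erased ant process on $G_i$ (which we continue with independent randomness if there are finitely many of them). So only $o(n)$ of $\gamma_1,\dots,\gamma_n$ are geodesics of neither $G_1$ nor $G_2$. This is enough if $L_1=L_2$. If $L_1<L_2$, Proposition~\ref{prop:cal}(c) shows in addition that only $o(n)$ of these routes lie in $G_2$. \qed

\subsection{Proof of Proposition~\ref{prop:losange}}
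Write $w_i=w_i(n)=W_i(n)/(n+2)$. Inspecting the four routes shows that $w_1+w_4=w_2+w_5=1$ and $|w_1-w_2|\le w_3$. By Theorem~\ref{th:pos}, $w_3\to0$ and $w_1,w_2\to\chi_1\in(0,1)$. The separating forests with $\sigma_x\neq\sigma_y$ are $\{1,5\}$ and $\{2,4\}$, and $Z_1(w)=w_3+w_1w_4+w_2w_5$. Thus
\[(n+2)\,d_n(x,y)=\frac{w_1w_5+w_2w_4}{w_3+w_1w_4+w_2w_5}=1-\frac{w_3-(w_1-w_2)^2}{w_3+w_1w_4+w_2w_5}.\]
Let $c=2\chi_1(1-\chi_1)$ and $A_n=\sum_{k<n}\big(\frac1{k+2}-d_k(x,y)\big)$. The last display gives $A_{n+1}-A_n\sim w_3(n)/(cn)$. By~\eqref{eq:main}, $w_3(n)\exp(A_n)$ converges to some $\xi\in(0,\infty)$. Hence $\exp(A_{n+1})-\exp(A_n)\sim\xi/(cn)$. Summing, we get $\exp(A_n)\sim(\xi/c)\log n$, that is, $w_3(n)\sim c/\log n$. \qed

\section{The loop-erased ant process on layered graphs}\label{sec:layers}
We now prove Theorem~\ref{th:layers}. By Lemma~\ref{lem:path}, we need an upper bound on $T_n$. The idea is that an edge cannot outweigh its endpoints. We show that the edges between two layers would grow faster than their endpoints if the mean of $v$ differed appreciably between these layers. So almost all of the voltage drop takes place on the edges at $N$ and at $F$.

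\subsection{Two estimates on the random forest}
Here the graph and its weights are arbitrary. For an inner vertex $x$, let $\eta_x$ be the set of inner vertices on the path of $\omega$ from $x$ to $\{N,F\}$, including $x$. Let $Y_x$ be the position after one step of a walk from $x$, independent of $\omega$. For inner vertices $x$ and $z$, set
\[a_x=\bP(\sigma_x\ne\sigma_{Y_x})\quad\text{and}\quad b(z,x)=\bP(x\in\eta_z,\ \sigma_x\ne\sigma_{Y_x}).\]

\begin{lemma}\label{lem:cap}
For every inner vertex $z$, we have $\sum_{x\text{ inner}}b(z,x)^2\le1$.
\end{lemma}
\begin{proof}
Consider the walk killed on $\{N,F\}$. Let $g(z,x)$ be its expected number of visits to $x$ when started from $z$. For a set $A$ of inner vertices, let $\mathrm{esc}_A(x)$ be the probability that, started from $x$, it does not visit $A$ at any positive time. Decomposing according to the last visit to $A$ gives
\begin{equation}\label{eq:lastexit}
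\sum_{x\in A}g(z,x)\,\mathrm{esc}_A(x)\le1.
\end{equation}
Run Wilson's algorithm from $z$ and then from $Y_x$. If $x\in\eta_z$ and $\sigma_{Y_x}\ne\sigma_x$, then the first walk visits $x$ and the second avoids $\eta_z$. This gives the two bounds
\[b(z,x)\le g(z,x)\quad\text{and}\quad b(z,x)\le\bE\big[\mathbf 1_{x\in\eta_z}\,\mathrm{esc}_{\eta_z}(x)\big].\]
Multiply them, sum over $x$, and apply~\eqref{eq:lastexit} with $A=\eta_z$ inside the expectation.
\end{proof}

\begin{lemma}\label{lem:var}
Let $S$ be a set of $m$ inner vertices and $\bar\sigma=\frac1m\sum_{x\in S}\sigma_x$. Then
\[\frac1m\sum_{x\in S}\bE\big[(\sigma_x-\bar\sigma)^2\big]\ge\frac1{2m}\sum_{x\in S}a_x-\frac1{\sqrt m}.\]
\end{lemma}
\begin{proof}
Fix $x\in S$, and let $\omega'$ be obtained from $\omega$ by deleting the first edge of the path from $x$ to $\{N,F\}$. This forest has three trees, containing $N$, $F$ and $x$ respectively. The vertex set of the third is $D=\{z:x\in\eta_z\}$. Let $\pi_0$ and $\pi_1$ be the conditional probabilities, given $\omega'$, that $Y_x$ lies in the first and in the second tree.

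Given $\omega'$, the deleted edge is chosen proportionally to its weight among the edges from $x$ to the first two trees. So $\sigma_x$ is a Bernoulli variable with parameter $\pi_1/(\pi_0+\pi_1)$, and
\[\mathrm{Var}(\sigma_x\mid\omega')=\frac{\pi_0\pi_1}{(\pi_0+\pi_1)^2}\ge\frac{\pi_0\pi_1}{\pi_0+\pi_1}=\frac12\bP(\sigma_x\ne\sigma_{Y_x}\mid\omega').\]
Let $\tau=|D\cap S|/m$. Then $\sigma_x-\bar\sigma$ equals $(1-\tau)\sigma_x$ plus a function of $\omega'$. Consequently
\[\bE\big[(\sigma_x-\bar\sigma)^2\big]\ge\bE\big[(1-\tau)^2\,\mathrm{Var}(\sigma_x\mid\omega')\big]\ge\bE\Big[\Big(\frac12-\tau\Big)\mathbf 1_{\sigma_x\ne\sigma_{Y_x}}\Big]=\frac{a_x}2-\frac1m\sum_{z\in S}b(z,x).\]
We conclude by averaging over $x\in S$, since $\sum_{x\in S}b(z,x)\le\sqrt m$ by Lemma~\ref{lem:cap} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{th:layers}}
Let $\bar\sigma_i$ be the average of $\sigma$ over $V_i$, and $\bar v_i=\bE\bar\sigma_i$. We write $a_x(k)$ and $\bar v_i(k)$ when the weights are $\W(k)$. For an inner vertex $x$, the process $W_x(k)=\sum_{e\ni x}W_e(k)$ has increments in $\{0,2\}$, with conditional mean $\sum_{e\ni x}W_e(k)d_k(e)=W_x(k)R_ka_x(k)$. By Lemma~\ref{lem:log},
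\begin{equation}\label{eq:vertex}
\log W_x(n)\simeq\sum_{k<n}R_ka_x(k).
\end{equation}
Fix $1\le i<K$. In the sums below, $x$ ranges over $V_i$ and $y$ over $V_{i+1}$. We have the identity
\[\frac1{m^2}\sum_{x,y}(\sigma_x-\sigma_y)^2=\frac1m\sum_x(\sigma_x-\bar\sigma_i)^2+\frac1m\sum_y(\sigma_y-\bar\sigma_{i+1})^2+(\bar\sigma_{i+1}-\bar\sigma_i)^2.\]
Take expectations, and apply Lemma~\ref{lem:var} and Jensen's inequality. With $\delta=\sqrt2\,m^{-1/4}$, this gives
\[\frac1{m^2}\sum_{x,y}\Big(\bP(\sigma_x\ne\sigma_y)-\frac{a_x+a_y}2\Big)\ge(\bar v_{i+1}-\bar v_i)^2-\delta^2\ge2\delta(\bar v_{i+1}-\bar v_i-\delta).\]
We apply this to the weights $\W(k)$, multiply by $R_k$ and sum over $k<n$. By~\eqref{eq:main} and~\eqref{eq:vertex}, the left-hand side becomes
\[\frac1{m^2}\sum_{x,y}\log\frac{W_{\{x,y\}}(n)}{\sqrt{W_x(n)W_y(n)}}+\cO(1),\]
and none of these logarithms is positive. Therefore
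\begin{equation}\label{eq:middle}
\sum_{k<n}R_k\big(\bar v_{i+1}(k)-\bar v_i(k)\big)\le\delta T_n+\cO(1).
\end{equation}
Next, $d(N,x)=Rv(x)$ and $d(x,F)=R(1-v(x))$ for every vertex $x$. Averaging~\eqref{eq:main} over the edges from $N$ to $V_1$, and over those from $V_K$ to $F$, we get
\begin{equation}\label{eq:ends}
\sum_{k<n}R_k\bar v_1(k)\le\log n+\cO(1),\qquad\sum_{k<n}R_k(1-\bar v_K(k))\le\log n+\cO(1).
\end{equation}
Adding~\eqref{eq:ends} to the $K-1$ inequalities~\eqref{eq:middle} yields
\[T_n\le2\log n+K\delta T_n+\cO(1).\]
The assumption on $m$ means that $K\delta\le\varepsilon/3$, and $2/(1-\varepsilon/3)\le2+\varepsilon$. Thus $T_n\le(2+\varepsilon)\log n+\cO(1)$, and Lemma~\ref{lem:path} concludes the proof. \qed

\begin{remark}
The exponent $2/L$ is optimal. On any graph with $L\ge2$, \eqref{eq:inner} gives $T_n\ge2\log n-\cO(1)$. By~\eqref{eq:main} and Lemma~\ref{lem:metric}, the product of the weights along any route is then at least a random positive multiple of $n^2$.
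\end{remark}

\section{The geodesic ant process on blocks in parallel}\label{sec:geo}
We prove Theorem~\ref{th:geo} by building a graph on which the two rules are close. We fix
\[\lambda=2^{14},\qquad\kappa=\frac1{32\lambda^2}=2^{-33},\qquad s=2^{20}.\]
A {\it block} consists of six vertices $N,a_1,a_2,b_1,b_2,F$ and eight internally disjoint paths, called {\it branches}. For $i,j\in\{1,2\}$, the branches $Na_i$ and $b_jF$ have length $s$, and the branch $a_ib_j$ has length $\lambda s$. Writing $i'=3-i$ and $j'=3-j$, the routes of a block are
\[\text{the {\it direct routes} }\ \delta_{ij}=Na_ib_jF\qquad\text{and the {\it zigzags} }\ \zeta_{ij}=Na_ib_{j'}a_{i'}b_jF.\]
The graph $G$ consists of $M\ge1$ blocks and a path $\gamma^*$ of length $L=(\lambda+2)s-1$, all in parallel. Direct routes have length $L+1$ and zigzags have length $\ell=(3\lambda+2)s\le2^{36}$. So $\gamma^*$ is the unique geodesic.

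\subsection{Comparison of the two reinforcement rules}
The edges of a branch always have the same weight. In a given block, let $\alpha_i$, $u_{ij}$ and $\beta_j$ be the weights on $Na_i$, $a_ib_j$ and $b_jF$, and set $c_{ij}=u_{ij}/\lambda$.

We define the {\it reduced network} by replacing these branches, in every block, by single edges of weights $\alpha_i$, $c_{ij}$ and $\beta_j$, and replacing $\gamma^*$ by a single edge whose weight is $s/L$ times that of its edges. This is the series law followed by a multiplication of all weights by $s$. So the law $q$ is unchanged, and the effective resistance becomes $\rho=R/s$. The walk on $G$, observed at its successive visits to distinct vertices of the reduced network, is the walk on that network.

Let $Z(\gamma)$ be the total weight of the spanning trees of the reduced block that contain the route $\gamma$, and let $Z'$ be the total weight of its separating forests. A spanning tree of the network containing $\gamma$ is the union of such a tree and a separating forest of the rest. Hence, by Kirchhoff's formula,
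\begin{equation}\label{eq:q}
q(\gamma)=\rho\,\frac{Z(\gamma)}{Z'},\qquad\text{and}\qquad Z(\zeta_{ij})=\alpha_i\,c_{ij'}\,c_{i'j'}\,c_{i'j}\,\beta_j.
\end{equation}
A separating forest is determined by one outgoing edge at each inner vertex, so
\begin{equation}\label{eq:Z}
\alpha_1\alpha_2\beta_1\beta_2\le Z'\le\prod_i(\alpha_i+c_{i1}+c_{i2})\prod_j(\beta_j+c_{1j}+c_{2j}).
\end{equation}

The {\it last excursion} of an ant is the part of its walk after its last visit to $N$. It is independent of the earlier part, and it contains the forward loop-erasure of the walk, which has law $q$. In a network with weights $w$ and resistance $\rho$, it equals a given trajectory $(N,x_1,\dots,x_k=F)$, with $x_1,\dots,x_{k-1}$ inner, with probability
\begin{equation}\label{eq:exc}
\rho\,w_{\{N,x_1\}}\prod_{i=1}^{k-1}\frac{w_{\{x_i,x_{i+1}\}}}{w_{x_i}}.
\end{equation}
Let $p(\gamma)$ be the probability that the uniform-geodesic rule selects $\gamma$.

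\begin{lemma}\label{lem:compare}
In every block, $p(\delta_{ij})\ge q(\delta_{ij})/2$ and $p(\zeta_{ij})\le q(\zeta_{ij})$.
\end{lemma}
\begin{proof}
The trace contains only one edge at $F$. If that edge is in the branch $b_jF$, the only routes that the trace can contain are $\delta_{1j},\delta_{2j},\zeta_{1j}$ and $\zeta_{2j}$. If the loop-erasure is $\delta_{ij}$, this route is thus selected with probability at least $1/2$. If $\zeta_{ij}$ is selected, the trace contains no direct route. It then does not contain $\zeta_{i'j}$ either, because $\delta_{ij}\subset\zeta_{ij}\cup\zeta_{i'j}$. So the loop-erasure is $\zeta_{ij}$.
\end{proof}

\subsection{The weights are eventually balanced}
We say that a block is {\it balanced} if, for all $i$ and $j$,
\[\alpha_i\le u_{i1}+u_{i2}\le2\alpha_i\quad\text{and}\quad\beta_j\le u_{1j}+u_{2j}\le2\beta_j.\]

\begin{lemma}\label{lem:balance}
In both ant processes, almost surely, all blocks are balanced for all $n$ large enough.
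\end{lemma}
\begin{proof}
We only use the inequalities of Lemma~\ref{lem:compare}, which also hold with $q$ in place of $p$. They are symmetric in the roles of the $a_i$ and the $b_j$, so it is enough to treat the vertex $a_1$ of one block.

Let $\alpha=\alpha_1$ and $U=u_{11}+u_{12}$. The routes $\delta_{1j}$ and $\zeta_{1j}$ add $(1,1)$ to $(\alpha,U)$, the routes $\zeta_{2j}$ add $(0,2)$, and the others add nothing. In particular $U\ge\alpha$ at all times. Let $P$ and $P'$ be the conditional probabilities of these two types of increments.

We first check that $U\to\infty$. If $U$ stays bounded, then so does $\alpha$, and zigzags of this block are reinforced finitely often. Hence $u_{11}+u_{21}-\beta_1$ stays bounded too. By~\eqref{eq:exc},
\[2p(\delta_{11})\ge q(\delta_{11})\ge\rho\,\alpha_1\cdot\frac{c_{11}}{\alpha_1+c_{11}+c_{12}}\cdot\frac{\beta_1}{\beta_1+c_{11}+c_{21}}.\]
Since $\rho\ge1/(sW_N(n))$, this is at least a random positive multiple of $1/n$. By the conditional Borel--Cantelli lemma, $\delta_{11}$ is reinforced infinitely often, which is a contradiction.

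Replacing the edge $a_1b_{j'}$ of $\zeta_{2j}$ by $Na_1$ produces a spanning tree of the reduced block that contains $\delta_{1j}$. By~\eqref{eq:q}, $q(\zeta_{2j})\le(c_{1j'}/\alpha)\,q(\delta_{1j})$. Lemma~\ref{lem:compare} then gives $P'\le2UP/(\lambda\alpha)$, whence
\begin{equation}\label{eq:U}
\frac{P+2P'}U\le\frac P\alpha\Big(\frac\alpha U+\frac4\lambda\Big).
\end{equation}
Since $U\to\infty$, Lemma~\ref{lem:log} and~\eqref{eq:U} show that the sum of $P/\alpha$ over all times is infinite.

Let $X_n$ be the value of $\log(U/\alpha)\geq0$ at time $n$. By Lemma~\ref{lem:log}, $X_n=C_n+\sum_{k<n}h_k$, where $C_n$ converges and $h_k$ is the value of $(P+2P')/U-P/\alpha$ at time $k$. By~\eqref{eq:U}, $h_k\le-P/(6\alpha)$ whenever $X_k\ge\log\frac32$. Hence $X_k<\log\frac32$ infinitely often. Given a large $n$, let $k$ be the last such time before $n$. Then $k\to\infty$ with $n$, and
\[X_n\le X_{k+1}+C_n-C_{k+1}\le\log\tfrac32+o(1),\]
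because $X$ increases by at most $2/U$ in one step. So eventually $U\le2\alpha$.
\end{proof}

\subsection{The growth rate of a block}
For a block $H$ and a route $\gamma$ in $H$, set
\[\Phi_H(n)=\sum_{i,j}\sum_{e\in\delta_{ij}}\log W_e(n)\quad\text{and}\quad\psi(\gamma)=\sum_{i,j}\sum_{e\in\delta_{ij}\cap\gamma}\frac1{w_e}.\]
With a subscript $k$ referring to the weights $\W(k)$, Lemma~\ref{lem:log} gives
\begin{equation}\label{eq:Phi}
\sum_{k<n}\sum_{\gamma\subset H}p_k(\gamma)\psi_k(\gamma)\simeq\Phi_H(n)\le4(L+1)\log(n+1)
\end{equation}
for the uniform-geodesic process. The same holds for the loop-erased process with $q$ in place of $p$.

\begin{lemma}\label{lem:drift}
Let $t_H$ be the probability that the ant crosses an edge of $H$ before its last visit to $N$. If $H$ is balanced, then
\[\text{\rm(a)}\ \ \sum_{\gamma\subset H}q(\gamma)\psi(\gamma)\ge4(1+2\kappa)R,\qquad\text{\rm(b)}\ \ \sum_{\gamma\subset H}p(\gamma)\psi(\gamma)\ge4(1+\kappa)(1-t_H)R.\]
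\end{lemma}
\begin{proof}
We use throughout that $c_{i1}+c_{i2}\le2\alpha_i/\lambda$ and $c_{1j}+c_{2j}\le2\beta_j/\lambda$.

(a) By Lemma~\ref{lem:metric}, the sum equals $\sum_{i,j}\sum_{e\in\delta_{ij}}d(e)$. If $\delta_{ij}$ crosses $e$ from $x$ to $y$, then
\[d(e)=R(v(y)-v(x))+2R\,\bP(\sigma_y=0,\sigma_x=1).\]
The first terms add up to $R$ along $\delta_{ij}$. The second term is $2/w_e$ times the $q$-probability of crossing $e$ from $y$ to $x$. The only such backward crossings are those of the branch $a_{i'}b_{j'}$ by $\zeta_{ij}$, for $i,j\in\{1,2\}$. Hence
\[\sum_{\gamma\subset H}q(\gamma)\psi(\gamma)=4R+2s\sum_{i,j}\frac{q(\zeta_{ij})}{c_{i'j'}}.\]
By symmetry, assume that $u_{22}$ is the smallest of the $u_{ij}$. Then $u_{12}\ge\beta_2/2$ and $u_{21}\ge\alpha_2/2$. By~\eqref{eq:Z}, $Z'\le2\alpha_1\alpha_2\beta_1\beta_2$. So~\eqref{eq:q} gives
\[\frac{2s\,q(\zeta_{11})}{c_{22}}\ge R\cdot\frac{c_{12}}{\beta_2}\cdot\frac{c_{21}}{\alpha_2}\ge\frac R{4\lambda^2}=8\kappa R.\]

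(b) Let $\tilde p(\gamma)$ be the probability that $\gamma$ is the unique shortest route in the trace of the last excursion. If this happens for some $\gamma\subset H$, and the earlier part of the walk has not entered $H$, then $\gamma$ is selected. By independence, $p(\gamma)\ge(1-t_H)\tilde p(\gamma)$.

The last excursion uses one edge at $N$ and one at $F$. If its loop-erasure is $\delta_{ij}$, the only other route that its trace can contain is $\zeta_{ij}$. Thus $\tilde p(\delta_{ij})\ge q(\delta_{ij})$.

Consider now a zigzag, say $\zeta_{11}$. By~\eqref{eq:q} and~\eqref{eq:Z},
\[q(\zeta_{11})\le\bar q:=\rho\,\frac{c_{12}c_{22}c_{21}}{\alpha_2\beta_2}.\]
Add the midpoint of the branch $a_1b_1$ to the reduced network, so that this branch becomes two edges of weight $2c_{11}$. Suppose that the last excursion in this network is exactly $(N,a_1,b_2,a_2,b_1,F)$. Then the last excursion in $G$ misses the midpoint, and $\zeta_{11}$ is the only route in its trace. In this network the total weights at $a_i$ and $b_j$ are at most $(1+4/\lambda)\alpha_i$ and $(1+4/\lambda)\beta_j$. So, by~\eqref{eq:exc},
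\[\tilde p(\zeta_{11})\ge(1+4/\lambda)^{-4}\,\bar q\ge(1-16/\lambda)\,q(\zeta_{11}).\]
Moreover, since $2/\alpha_1\le1/c_{12}$ and $2/\beta_1\le1/c_{21}$,
\[q(\zeta_{11})\psi(\zeta_{11})\le R\,\frac{c_{12}c_{22}c_{21}}{\alpha_2\beta_2}\Big(\frac2{\alpha_1}+\frac1{c_{12}}+\frac1{c_{22}}+\frac1{c_{21}}+\frac2{\beta_1}\Big)\le5R\Big(\frac2\lambda\Big)^2.\]
The same bounds hold for all four zigzags. Together with (a), they give
\[\sum_{\gamma\subset H}\tilde p(\gamma)\psi(\gamma)\ge4(1+2\kappa)R-\frac{1280R}{\lambda^3}\ge4(1+\kappa)R,\]
where the last inequality holds because $\lambda\ge10240$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:geo}}
For the uniform-geodesic process, take $M=2^{72}$. Each excursion from $N$ enters at most one block, so $\sum_Ht_H$ is at most the expected number of excursions, which is $w_NR$. Routes have length at most $\ell$, so~\eqref{eq:energy} and the Cauchy--Schwarz inequality give, for the weights $\W(n)$,
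\[\frac1{R_n}\ge\sum_{k\le n}\sum_{e\in\gamma_k}(\nabla_ev)^2\ge\frac n\ell.\]
As $W_N(n)=n+2M+1$, we get $\sum_Ht_H\le2\ell\le\kappa M/4$ for $n$ large. By Lemmas~\ref{lem:balance} and~\ref{lem:drift}(b), almost surely for $n$ large,
\[\sum_H\sum_{\gamma\subset H}p_n(\gamma)\psi_n(\gamma)\ge4M(1+\kappa)(1-\kappa/4)R_n\ge4M(1+\kappa/2)R_n.\]
Summing~\eqref{eq:Phi} over the blocks, we obtain
\begin{equation}\label{eq:T}
T_n\le\frac{L+1}{1+\kappa/2}\log n+\cO(1).
\end{equation}
By Lemma~\ref{lem:path}, $W_e(n)=\cO(n^\theta)$ on $\gamma^*$, with $\theta=(1+1/L)/(1+\kappa/2)$. Since $L>2^{34}=2/\kappa$, we have $\theta<1$.

For the loop-erased process, take $M=1$. Then $G$ is a subdivision of the complete bipartite graph with parts $\{N,b_1,b_2\}$ and $\{F,a_1,a_2\}$. Inequality~\eqref{eq:T} follows from~\eqref{eq:Phi} and Lemmas~\ref{lem:balance} and~\ref{lem:drift}(a), and we conclude in the same way. \qed

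\section{Proof of Proposition~\ref{prop:converse}}\label{sec:converse}
We use the following theorem of Duffin~\cite{Duffin}; see~\cite{Milchtaich} for its two-terminal form. If every edge of $G$ lies on a route and $G$ is not series-parallel, then $G$ contains a subdivided losange, with terminals $N'$ and $F'$ say, together with two paths from $N$ to $N'$ and from $F'$ to $F$. These two paths may have length zero, are disjoint, and meet the subdivided losange only at $N'$ and $F'$.

Let $x$ and $y$ be the two vertices of degree three in the losange, and let $r$ be the length of the path that replaces the edge $xy$, which we call the bridge. Subdivide $G$ so that the arms $N'x$ and $N'y$ have a common length $k$, the arms $xF'$ and $yF'$ have a common length $k'$, and
\begin{equation}\label{eq:arms}
\frac{2kk'}{k+k'}>r.
\end{equation}
Replace every edge outside the subgraph given by Duffin's theorem by a path longer than all the routes of that subgraph. There are now exactly two geodesics, one through $x$ and one through $y$. Their union $G^*$ is a cycle with two tails.

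We work on the event that $\W(n)/n$ converges to a vector $\chi$ with support $G^*$. Since $\chi$ is a convex combination of indicators of routes, it equals some $a\in(0,1)$ on one side of the cycle, $1-a$ on the other, and $1$ on the tails. Let $\Pi$ be the product of all these weights.

A spanning tree of $G^*$ omits one edge of the cycle, so these trees have total weight $\Pi(k+k')/(a(1-a))$. A separating forest with $\sigma_x\ne\sigma_y$ omits either one edge from each of $N'x$ and $yF'$, or one edge from each of $N'y$ and $xF'$. These forests have total weight $2\Pi kk'/(a(1-a))$. Therefore, in the network $(G^*,\chi)$,
\[d_\chi(x,y)=\frac{2kk'}{k+k'}.\]

The resistance is determined by $w_N$ and the law of an excursion from $N$. By Wilson's algorithm, $\bP(\sigma_x\ne\sigma_y)$ is determined by the laws of the walks from $x$ and $y$ stopped on $\{N,F\}$. As $w\to\chi$, these three laws converge in total variation to the corresponding laws on $(G^*,\chi)$, because the probability of each finite trajectory in $G^*$ converges and the limits add up to one. Hence
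\[n\,d_n(x,y)=d_{\W(n)/n}(x,y)\longrightarrow d_\chi(x,y).\]
By~\eqref{eq:main} and the triangle inequality along the bridge, almost surely on our event,
\[r\log(n+1)\ge\sum_{e\in\text{bridge}}\log W_e(n)\ge\Big(\frac{2kk'}{k+k'}-o(1)\Big)\log n.\]
This contradicts~\eqref{eq:arms}, so the event has probability zero. The hexagon with a chord is the case $k=r=1$, $k'=2$. \qed

\end{document}
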